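\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\FF}{\textnormal{\textsc{FarthestFirst}}}
\newcommand{\eps}{\varepsilon}
\newcounter{algorithm}
\newcommand{\algbox}[3]{\par\medskip\refstepcounter{algorithm}\label{#2}%
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Algorithm~\thealgorithm: #1}\par\smallskip #3\end{minipage}}\par\medskip}

\title{Factor Two for Diversity Maximization: Remote Matching in
Fixed-Parameter Time and Remote Pseudoforest in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Factor Two for Diversity Maximization}
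\institute{}

\begin{document}
\maketitle

\begin{abstract}
Remote matching asks for $k$ points of an $n$-point metric whose cheapest
perfect matching is as expensive as possible. The polynomial-time factors
of Ahadi, Alimi, Alipour, and Tayefeh are $7/2$ for small $k$ and $4$ for
small $n-k$, and the known lower bound is $2$. We prove that the
parameterized approximation threshold is exactly $2$ in both regimes. A
deterministic factor-$2$ approximation runs in time $k^{O(k)}\poly(n)$,
and another in time $2^{(n-k)^{O(1)}}\poly(n)$. Unless
$\mathrm{FPT}=\mathrm{W}[1]$, neither parameter allows a smaller constant.
For parameter $k$, the same method gives factor $2+\eps$ for a whole class
of diversity objectives. This is optimal for remote tree and remote cycle.

For remote pseudoforest we reach the threshold in polynomial time. We give
a randomized factor-$(2+\eps)$ approximation for every $k$, and factor
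$2-\eps$ is NP-hard. The polynomial-time threshold of remote matching
itself remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a metric $d$ with rational values on a set $V$ of $n$ points. If
$T\subseteq V$ has even size, write $\mu(T)$ for the least weight of a
perfect matching of $T$. Given an even $k$, \emph{remote matching} is the
problem
\[
 \OPT_k:=\max\{\mu(T):T\subseteq V,\ |T|=k\}.
\]
An algorithm has \emph{factor} $\rho$ if it returns exactly $k$ points of
value at least $\OPT_k/\rho$.

The problem is one of a family. A \emph{structure objective} is given by a
nonempty collection $\mathcal H$ of loopless multigraphs on
$[k]:=\{1,\dots,k\}$ that is closed under relabelling and whose members
all have the same number $\nu$ of edges. The value of
$T=\{c_1,\dots,c_k\}$ is
\[
 \val(T):=\min_{H\in\mathcal H}\sum_{ij\in H}d(c_i,c_j),
\]
and $\OPT_k$ again denotes the largest value. Single edges, cliques,
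stars, balanced bipartitions, spanning trees, Hamiltonian cycles, and
perfect matchings give the corresponding \emph{remote} problems of Chandra
and Halld\'orsson~\cite{CH01}. If every vertex picks one neighbor, we get
\emph{remote pseudoforest}, or sum-min diversity, with value
$\sum_{v\in T}d(v,T\setminus\{v\})$.

Factor $2$ is known for remote edge~\cite{RRT94}, remote
clique~\cite{HRT97}, and remote star~\cite{CH01}. Halld\'orsson, Iwano,
Katoh, and Tokuyama~\cite{HIKT99} obtained factors $4$ and $3$ for remote
tree and remote cycle, with a lower bound of $2$ that also applies to
remote matching. Mahabadi and Narayanan~\cite{MN23} gave the first constant
factor for remote matching. Ahadi, Alimi, Alipour, and
Tayefeh~\cite{AAAT26} then proved an explicit factor depending on $k/n$.
It is largest at the two ends of the range, where it equals $7/2$ for
$k\le2n/7$ and $4$ for $k\ge7n/8$. For remote pseudoforest, Bhaskara,
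Ghadiri, Mirrokni, and Svensson~\cite{BGMS16} gave a randomized constant
factor, and a lower bound of $2$ under the planted clique assumption. A
deterministic constant factor for all $k$ appears in~\cite{MN23}. In
bounded doubling dimension, coresets give factor $1+\eps$ in time
$f(k)\poly(n)$~\cite{CPPU17}. For general metrics we know of no earlier
algorithm that approaches factor $2$ for matching, tree, cycle, or
pseudoforest, even with this running time.

We show that $2$ is the exact threshold of remote matching when either $k$
or $n-k$ is the parameter (Theorems~\ref{thm:hardness}
and~\ref{thm:overall}). In particular, factor $2$ takes polynomial time for
$k=O(\log n/\log\log n)$. We also compute, in time $f(k,\eps)\,n$, one list
of $k$-sets that contains a $(2+\eps)$-approximate solution for every
structure objective (Theorem~\ref{thm:list}). For remote pseudoforest we
obtain factor $2+\eps$ in polynomial time for all $k$, which settles its
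approximability by randomized algorithms (Theorem~\ref{thm:pf}).
Table~\ref{tab:summary} collects the bounds. We do not obtain factor $2$
for remote matching in polynomial time for general $k$.

\begin{table}[t]
\centering
\caption{Approximation factors. The earlier algorithms run in polynomial
time. Factors $\poly(n)$ are omitted from the running times.}
\label{tab:summary}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lllll}
\hline
Objective & Earlier & Here & Time & Hardness\\
\hline
Matching, small $k$ & $7/2$~\cite{AAAT26} & $2$ & $k^{O(k)}$ & $2-\eps$ (W[1])\\
Matching, small $n-k$ & $4$~\cite{AAAT26} & $2$ & $2^{(n-k)^{O(1)}}$ & $2-\eps$ (W[1])\\
Tree & $4$~\cite{HIKT99} & $2+\eps$ & $(2/\eps)^{O(k^2)}$ & $2-\eps$ (W[1])\\
Cycle & $3$~\cite{HIKT99} & $2+\eps$ & $(2/\eps)^{O(k^2)}$ & $2-\eps$ (W[1])\\
Bipartition & $3$~\cite{CH01} & $2+\eps$ & $(2/\eps)^{O(k^2)}$ & --\\
Pseudoforest & $O(1)$~\cite{BGMS16,MN23} & $2+\eps$ & polynomial & $2-\eps$ (NP)\\
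\hline
\end{tabular}
\end{table}

The analyses in~\cite{MN23,AAAT26} move an optimal solution to a fixed set
of farthest-first centers with covering radius $R$. Each edge then loses
$2R$, whereas the centers certify only $R$ per edge. That argument stops at
factor $3$ even with unlimited time. We compute new centers for each point
in turn, so that each edge loses $R$ at one end only. A residual metric
carries this argument over to small $n-k$. For remote pseudoforest, we
round the ball-packing relaxation of~\cite{BGMS16} almost without loss
while respecting two budgets. Section~\ref{sec:hardness} gives the lower
bounds, Sections~\ref{sec:tools} and~\ref{sec:algorithms} the tools and
algorithms, and Section~\ref{sec:proofs} the two deferred proofs.

\section{Hardness Below Factor Two}
\label{sec:hardness}

\begin{theorem}[Inapproximability]
\label{thm:hardness}
Fix $\eps>0$ and a computable function $f$. Unless
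$\mathrm{FPT}=\mathrm{W}[1]$, none of remote matching, tree, cycle, and
pseudoforest has a factor-$(2-\eps)$ algorithm with running time
$f(k)\poly(n)$, and remote matching has none with running time
$f(n-k)\poly(n)$. Moreover, factor $2-\eps$ is NP-hard for remote
pseudoforest.
\end{theorem}

We use the $\{1,2\}$-metric of~\cite{HIKT99} and two known gaps. For every
fixed $\delta>0$, distinguishing graphs with independence number
$\alpha(G)\ge k$ from those with $\alpha(G)<\delta k$ is
NP-hard~\cite{Zuckerman07}. Lin~\cite{Lin21} proved that this cannot be
done in time $f(k)\poly(|G|)$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{proof}
By taking two disjoint copies of $G$ we may assume that $k$ is even. We may
also assume that $G$ has more than $k$ vertices. Put adjacent vertices at
distance $1$ and other distinct vertices at distance $2$. Each of the four
objectives has $\nu\ge k/2$, and an independent $k$-set has value $2\nu$.

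Suppose that $\alpha(G)<\delta k$. Cover a given vertex set $T$ by as few
disjoint paths of $G[T]$ as possible. One end from each path forms an
independent set, since otherwise two paths could be joined. Concatenating
the paths gives a tour of $T$ with fewer than $\delta k$ edges of length
$2$. The tour contains a structure of each of the four kinds. Hence every
$k$-set has value at most $\nu+\delta k\le(1+2\delta)\nu$. Choosing
$\delta$ small proves all claims except the one about $n-k$.

For that claim, replace every vertex by two twins at distance
$\delta/|V(G)|$, keep the other distances, and require that exactly $k$
points be omitted. Let $E$ be the set of vertices that lose exactly one
twin. Then $|E|\le k$ is even, and the retained points have matching cost
between $\mu(E)$ and $\mu(E)+\delta$. So the optimum is at least $k$ if
$\alpha(G)\ge k$, and at most $k/2+\delta k+\delta$ if
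$\alpha(G)<\delta k$.\qed
\end{proof}

\section{Algorithmic Tools and Preliminaries}
\label{sec:tools}

The notation $\poly(n)$ includes a polynomial in the encoding length of the
distances. Lemmas~\ref{lem:dual}--\ref{lem:search} hold for
\emph{pseudometrics}, where distinct points may be at distance zero. Write
$\sep(C)$ for the least distance between two distinct points of $C$.

An \emph{$X$-join} is a set of edges of the complete graph on $V$ that has
odd degree exactly on $X$. The least weight of an $X$-join is $\mu(X)$.
Consequently, for even sets $P$ and $Q$,
\begin{equation}
 \mu(P\triangle Q)\le\mu(P)+\mu(Q).
 \label{eq:triangle}
\end{equation}
For the same reason, the cheapest perfect matching of a sequence of points
has weight $\mu(X)$, where $X$ is the set of points that occur an odd
number of times.

A family of sets is \emph{laminar} if any two members are disjoint or
nested. A laminar family on $[q]$ has at most $2q$ members, and there are
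$q^{O(q)}$ such families. For weights $y\ge0$ on a family $\mathcal L$, let
$\tau_y(i,j)$ be the total weight of the members that contain exactly one
of $i$ and $j$.

\begin{lemma}[Laminar matching dual~\cite{EJ73,Schrijver03}]
\label{lem:dual}
Let $z_1,\dots,z_q$ be points, with $q$ even. There are a laminar family
$\mathcal L$ of odd subsets of $[q]$ and weights $y\ge0$ such that
$\tau_y(i,j)\le d(z_i,z_j)$ for all $i,j$, and $\sum_Sy_S$ is the least
weight of a perfect matching of $z_1,\dots,z_q$.
\end{lemma}

For $m\ge2$, the set $\FF(X,m)$ is obtained by starting at any point of $X$
and repeatedly adding a new point farthest from those already
taken~\cite{Gonzalez85}. The process stops when it has $m$ points or has
exhausted $X$.

\begin{lemma}[Farthest-first covering]
\label{lem:ff}
If $C=\FF(X,m)$ has $m$ points, then every point of $X$ is within distance
$\sep(C)$ of one of the first $m-1$ of them.
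\end{lemma}

\begin{proof}
The distances at which points are added do not increase. So $\sep(C)$ is
the distance of the last point from its predecessors, and the last point
was farthest from them.\qed
\end{proof}

Our first tool looks for points whose distances meet prescribed targets.

\algbox{Target search}{alg:search}{%
Input: sets $U_1,\dots,U_\ell\subseteq V$, a symmetric $\ell\times\ell$
matrix $\Gamma$, and $m\ge2$.\\
Start with the empty sequence. At a sequence $(c_1,\dots,c_{i-1})$:
\begin{itemize}
\item If $i=\ell+1$, record the sequence as a \emph{solution} and return.
\item Let $X$ consist of the points
$v\in U_i\setminus\{c_1,\dots,c_{i-1}\}$ with $d(v,c_j)\ge\Gamma_{ij}$ for
all $j<i$.
\item For $t=1,\dots,\ell$, put
$C_t:=\FF(X\setminus(C_1\cup\dots\cup C_{t-1}),m)$. Record $C_t$ as a
\emph{center set} if it has $m$ points.
\item Recurse on every choice of $c_i\in C_1\cup\dots\cup C_\ell$.
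\end{itemize}}

The search uses $(\ell m)^{O(\ell)}n$ arithmetic operations. Every solution
consists of distinct points $c_i\in U_i$ with $d(c_i,c_j)\ge\Gamma_{ij}$
for $i\ne j$.

\begin{lemma}[Targets or separation]
\label{lem:search}
Let $R\ge0$. Suppose that there are distinct points $o_i\in U_i$ with
$d(o_i,o_j)\ge\Gamma_{ij}+R$ for all $i\ne j$. Then
Algorithm~\ref{alg:search} records a solution or a center set $C$ with
$\sep(C)>R$.
\end{lemma}

\begin{proof}
Assume that every center set has separation at most $R$. We follow a branch
on which
\[
 d(c_j,o_j)\le R
 \quad\text{and}\quad
 c_j\notin\{o_{j+1},\dots,o_\ell\}
\]
for every $j$. Suppose that this holds for all $j<i$. Then $o_i$ differs
from each such $c_j$, and $d(o_i,c_j)\ge d(o_i,o_j)-R\ge\Gamma_{ij}$. Thus
$o_i\in X$.

If $o_i$ lies in some $C_t$, take $c_i:=o_i$. Otherwise every $C_t$ was
drawn from a set containing $o_i$ and did not exhaust it. By
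Lemma~\ref{lem:ff}, each $C_t$ then has a point within distance $R$ of
$o_i$. These $\ell$ points are distinct, so one of them is not among
$o_{i+1},\dots,o_\ell$. Take it as $c_i$.\qed
\end{proof}

The second tool describes the effect of changing a large set $A$ in a few
places. If no change of two points lowers $\mu(A)$ by much, this effect is
close to a matching cost in another pseudometric.

\begin{lemma}[Residual metric]
\label{lem:residual}
Let $A\subseteq V$ be even and let $\theta\ge0$. Suppose that
$\mu(A\triangle\{u,v\})\ge\mu(A)-\theta$ for all $u\ne v$. Then
\[
 d'(u,v):=\mu(A\triangle\{u,v\})-\mu(A)+14\theta\qquad(u\ne v)
\]
defines a pseudometric. For every even $X\subseteq V$, its matching cost
$\mu'$ satisfies
\[
 \mu'(X)-7|X|\theta\le\mu(A\triangle X)-\mu(A)\le\mu'(X).
\]
\end{lemma}

The third tool concerns balls. A \emph{ball} $b$ has a center $v_b\in V$
and a radius $r_b>0$, and it contains the points of
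$B(b):=\{u\in V:d(u,v_b)<r_b\}$. A \emph{fractional packing} is a vector
$x\ge0$ on a finite list of balls with
\[
 \sum_{b:\,u\in B(b)}x_b\le1\qquad(u\in V).
\]
For a function $c$ on balls and a family $\mathcal I$, write
$c\cdot x:=\sum_bc_bx_b$ and $c(\mathcal I):=\sum_{b\in\mathcal I}c_b$.

\begin{theorem}[Ball rounding]
\label{thm:rounding}
Let $1/\eps\ge10$ be a fixed integer. There are a constant $Q=Q(\eps)$ and
a randomized polynomial-time algorithm with the following property. Given a
fractional packing $x$ of balls with radii at most $r^*$, and nonnegative
costs $c^1,c^2$, it returns with probability at least $2/3$ a family
$\mathcal I$ of these balls such that
\begin{enumerate}
\item[(i)] $d(v_a,v_b)\ge(1-\eps)\max\{r_a,r_b\}$ for distinct
$a,b\in\mathcal I$;
\item[(ii)] $c^1(\mathcal I)\le c^1\cdot x$ and
$c^2(\mathcal I)\le c^2\cdot x$;
\item[(iii)] $r(\mathcal I)\ge(1-5\eps)\,r\cdot x-Qr^*$.
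\end{enumerate}
\end{theorem}

Lemma~\ref{lem:residual} and Theorem~\ref{thm:rounding} are proved in
Section~\ref{sec:proofs}.

\section{Approximation Algorithms for Prescribed Cardinality}
\label{sec:algorithms}

We assume $2\le k<n$, since the other cases are trivial. The most direct
use of the search guesses all distances of an optimal solution.

\begin{theorem}[One list for all structure objectives]
\label{thm:list}
For $0<\eps\le1$, a deterministic algorithm using $(2/\eps)^{O(k^2)}n$
arithmetic operations computes a list of $k$-sets that contains, for every
structure objective, a set of value at least $\OPT_k/(2+\eps)$.
\end{theorem}

\begin{proof}
Let $C_0:=\FF(V,k)$ and $R_0:=\sep(C_0)$. Enumerate all maps
$\pi:[k]\to C_0$ and all symmetric matrices $(a_{ij})$ whose entries are
multiples of $\eps R_0$ in $[-5R_0,R_0]$. For each choice, run
Algorithm~\ref{alg:search} with $\ell=m=k$, all $U_i=V$, and
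$\Gamma_{ij}:=d(\pi(i),\pi(j))+a_{ij}$. The list consists of $C_0$ and all
recorded solutions and center sets.

Let $R$ be the largest separation of a listed set. By Lemma~\ref{lem:ff},
two points of any $k$-set are within $R_0$ of a common point. Hence
$R_0\le R\le2R_0$.

Let $o_1,\dots,o_k$ be optimal for a given objective, and let $\pi(i)$ be a
point of $C_0$ nearest to $o_i$. Then
$d(o_i,o_j)-R-d(\pi(i),\pi(j))$ lies in $[-4R_0,R_0]$. Round it down to a
multiple $a_{ij}$ of $\eps R_0$. Lemma~\ref{lem:search} applies to this
run, and no center set has separation above $R$. So the list contains a
solution with
\[
 d(c_i,c_j)\ge d(o_i,o_j)-(1+\eps)R\qquad(i\ne j).
\]
Its value is at least $\OPT_k-(1+\eps)\nu R$. The listed set of separation
$R$ has value at least $\nu R$. The better of the two has value at least
$\OPT_k/(2+\eps)$.\qed
\end{proof}

For matching, it is enough to guess a laminar dual solution, and the $\eps$
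can be removed. Following~\cite{AAAT26}, we allow a reference set. Let $d$
be a pseudometric, let $F\subseteq V$ be even, and let $s$ be even with
$2\le s<n$. Put $q:=|F|+s$ and
\[
 \Psi:=\max\{\mu(F\triangle D):D\subseteq V,\ |D|=s\}.
\]
Let $\Delta$ be the diameter. If $\Delta=0$, every $D$ is optimal, so
assume $\Delta>0$. Applying \eqref{eq:triangle} to two choices of $D$ whose
symmetric difference is a diametral pair gives the first inequality in
\begin{equation}
 \Delta/2\le\Psi\le q\Delta/2.
 \label{eq:scale}
\end{equation}
Put $\eta:=\Delta/(12q^3)$, and let $\mathcal G$ be the set of multiples of
$\eta$ in $[0,q\Delta]$.

\algbox{Guessed-dual algorithm}{alg:dual}{%
Write $F=\{z_{s+1},\dots,z_q\}$. Try every $z_s\in V$, every laminar family
$\mathcal L$ of odd subsets of $[q]$, every
$y\in\mathcal G^{\mathcal L}$, and every $\bar R\in\mathcal G$:
\begin{itemize}
\item For $i<s$, put
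$U_i:=\{v\ne z_s:d(v,z_j)\ge\tau_y(i,j)\text{ for all }j\ge s\}$.
\item Run Algorithm~\ref{alg:search} with $\ell=s-1$, $m=q$, and
$\Gamma_{ij}:=\tau_y(i,j)-\bar R$.
\item From each solution form the candidate $\{c_1,\dots,c_{s-1},z_s\}$.
\item From each center set take as a candidate its $s$ points farthest from
$F$ (the whole set if $F=\varnothing$).
\end{itemize}
Return a candidate $D$ that maximizes $\mu(F\triangle D)$.}

The algorithm is deterministic and takes time $q^{O(q)}\poly(n)$.

\begin{theorem}[Reference-set guarantee]
\label{thm:reference}
Algorithm~\ref{alg:dual} returns an $s$-set $D$ with
\[
 \mu(F\triangle D)\ge\frac{s+1}{2s}\,\Psi.
\]
\end{theorem}

\begin{proof}
Let $\{o_1,\dots,o_s\}$ attain $\Psi$, and put $R:=\Psi/(s-1)$. Take
$z_s=o_s$ and apply Lemma~\ref{lem:dual} to
$o_1,\dots,o_{s-1},z_s,\dots,z_q$. Round the weights down to
$y\in\mathcal G^{\mathcal L}$, and round $R$ up to $\bar R\in\mathcal G$.
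This is possible by \eqref{eq:scale}, and $\sum_Sy_S\ge\Psi-2q\eta$. For
distinct $i,j<s$ we have $o_i\in U_i$ and $d(o_i,o_j)\ge\Gamma_{ij}+R$.
Thus Lemma~\ref{lem:search} applies.

Suppose that the search records a center set of separation above $R$. Each
point of $F$ is within $R/2$ of at most one of its $q$ points. So the $s$
points of the resulting candidate $D$ are farther than $R/2$ from $F$, and
$D\cap F=\varnothing$. An edge of a matching of $F\cup D$ has length at
least $R/2$ for each end that it has in $D$. Hence
\[
 \mu(F\triangle D)\ge\frac{sR}2=\frac{s}{2(s-1)}\Psi.
\]

Otherwise the search records a solution. Consider a perfect matching of
$c_1,\dots,c_{s-1},z_s,\dots,z_q$. It leaves every odd set of indices, so
its $\tau_y$-weight is at least $\sum_Sy_S$. An edge with an index at least
$s$ has length at least its $\tau_y$-weight. There are at most $s/2-1$
other edges, and each falls short by at most $\bar R\le R+\eta$. Therefore
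\[
 \mu(F\triangle D)\ge\Psi-(s/2-1)R-3q\eta
 =\frac{s}{2(s-1)}\Psi-3q\eta.
\]
By \eqref{eq:scale}, $3q\eta\le\Psi/(2q^2)$. The claim follows in both
cases, because $\frac{s}{2(s-1)}-\frac1{2q^2}\ge\frac{s+1}{2s}$.\qed
\end{proof}

\begin{theorem}[Factor two for remote matching]
\label{thm:overall}
Remote matching has a deterministic factor-$2$ approximation with running
time $k^{O(k)}\poly(n)$, and one with running time
$2^{(n-k)^{O(1)}}\poly(n)$.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:reference} with $F=\varnothing$ and
$s=k$. For the second, put $s:=n-k$. By the first claim we may assume
$s\le k$. If $s$ is odd, try every choice of one omitted point and delete
it from $V$. So let $n$ and $s$ be even, with $s\ge2$. Removing the $s/2$
shortest edges from a minimum perfect matching of $V$ leaves a minimum
perfect matching of $k$ points. Hence $\mu(V)\le2\OPT_k$.

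Put $A_0:=V$. Let $A_{t+1}$ minimize $\mu$ among $A_t$ and all sets
$A_t\triangle\{u,v\}$ with $u\ne v$. Define
\[
 a_t:=\mu(A_t),\qquad\theta_t:=a_t-a_{t+1},\qquad F_t:=V\triangle A_t.
\]
Then $F_t$ is even, $|F_t|\le2t$, and
$V\setminus D=A_t\triangle(F_t\triangle D)$ for every $D\subseteq V$.
Compute this sequence up to $N:=s(8s)^{42}$.

Suppose first that $42t\theta_t\le a_t$ for some $s\le t<N$. Apply
Lemma~\ref{lem:residual} to $A_t$ and $\theta_t$. For an $s$-set $D$ we
have $7|F_t\triangle D|\theta_t\le21t\theta_t\le a_t/2$, and so
\[
 a_t/2+\mu'(F_t\triangle D)\le\mu(V\setminus D)
 \le a_t+\mu'(F_t\triangle D).
\]
Run Algorithm~\ref{alg:dual} with pseudometric $d'$ and reference set
$F_t$. If $\Psi'$ is the optimum of that instance, its output satisfies
$\mu(V\setminus D)\ge(a_t+\Psi')/2\ge\OPT_k/2$.

Otherwise $a_{t+1}\le(1-\frac1{42t})a_t$ for all $s\le t<N$. This gives
\[
 a_N\le2\OPT_k\,(s/N)^{1/42}=\frac{\OPT_k}{4s}.
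\]
By \eqref{eq:triangle}, $\mu(V\setminus D)$ and $\mu(F_N\triangle D)$
differ by at most $a_N$ for every $s$-set $D$. Run
Algorithm~\ref{alg:dual} with the metric $d$ and reference set $F_N$. Its
output satisfies
\[
 \mu(V\setminus D)\ge\frac{s+1}{2s}(\OPT_k-a_N)-a_N
 \ge\frac{\OPT_k}2+\frac{\OPT_k}{2s}-2a_N\ge\frac{\OPT_k}2.
\]
In both cases $q=s^{O(1)}$, which gives the running time.\qed
\end{proof}

We turn to remote pseudoforest. A \emph{candidate ball} has a center $v$
and radius $d(u,v)/2$ for some $u\ne v$. Give it the costs $c^1_b:=1$ and
$c^2_b:=|B(b)|-1$. They count the points that the ball selects and the
points that it excludes. Fix $\eps$ as in Theorem~\ref{thm:rounding} and
put $g:=\lceil Q/\eps\rceil$. If $k\le g$, we solve the instance by
enumeration.

\algbox{Ball-packing algorithm}{alg:pf}{%
Try every family $\mathcal J$ of $g$ candidate balls whose sets $B(b)$ are
pairwise disjoint. Let $r^*$ be its least radius.
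\begin{itemize}
\item Retain the candidate balls of radius at most $r^*$ that are disjoint
from all balls of $\mathcal J$.
\item Maximize $r\cdot x$ over fractional packings of the retained balls
with
\[
 c^1\cdot x\le k-g,\qquad c^2\cdot x\le n-k-c^2(\mathcal J).
\]
\item If this program is feasible, round its optimum to $\mathcal I$ by
Theorem~\ref{thm:rounding}.
\item If (i)--(iii) hold, take the centers of $\mathcal I\cup\mathcal J$ and
complete them to a $k$-set by points that lie in none of these balls.
\end{itemize}
Return the best $k$-set found, or any $k$-set if there is none.}

\begin{theorem}[Remote pseudoforest]
\label{thm:pf}
Algorithm~\ref{alg:pf} runs in polynomial time. With probability at least
$2/3$, it returns a $k$-set of value at least $(1-6\eps)\OPT_k/2$. Hence
every fixed factor above $2$ is attainable in randomized polynomial time,
for all $k$.
\end{theorem}

\begin{proof}
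There are at most $n^{2g}$ choices of $\mathcal J$, and $g$ is a constant.

Let $O$ be optimal, and give each $v\in O$ the ball of radius
$d(v,O\setminus\{v\})/2$. The distance between two points of $O$ is at
least the sum of their radii, so these balls are disjoint. Their radii sum
to $\OPT_k/2$. Their total $c^1$-cost is $k$, and their total $c^2$-cost is
at most $n-k$. Consider the run in which $\mathcal J$ consists of the $g$
largest of them. The others form a feasible solution of the linear program,
so $r\cdot x\ge\OPT_k/2-r(\mathcal J)$. Also
$Qr^*\le\eps gr^*\le\eps\,r(\mathcal J)$.

Suppose that the rounding succeeds, and put
$\mathcal K:=\mathcal I\cup\mathcal J$. Property (iii) gives
$r(\mathcal K)\ge(1-5\eps)\OPT_k/2$. By (ii), $|\mathcal K|\le k$ and
$c^2(\mathcal K)\le n-k$. The number of points outside all balls of
$\mathcal K$ is therefore at least
\[
 n-|\mathcal K|-c^2(\mathcal K)\ge k-|\mathcal K|,
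\]
and the completion is possible.

Finally, each center $v_b$ with $b\in\mathcal K$ is at distance at least
$(1-\eps)r_b$ from every other selected point. For two balls of
$\mathcal I$ this is (i), and in all other cases the other point lies
outside $B(b)$. The value is thus at least $(1-\eps)r(\mathcal K)$.\qed
\end{proof}

\section{Proofs of the Structural Results}
\label{sec:proofs}

\subsubsection*{Proof of Lemma~\ref{lem:residual}.}
We use the classical device of negating a minimum join
(see~\cite[Chapter~29]{Schrijver03}). Let $J$ be a minimum $A$-join. Put
$w(e):=-d(e)$ for $e\in J$ and $w(e):=d(e)$ otherwise. Then
$d(J\triangle Z)=d(J)+w(Z)$ for every edge set $Z$, so
\[
 \phi(X):=\mu(A\triangle X)-\mu(A)
 =\min\{w(Z):Z\text{ is an $X$-join}\}.
\]
In particular, every cycle has nonnegative $w$-weight, and every path has
$w$-weight at least $-\theta$. Write $\phi(uv)$ for $\phi(\{u,v\})$. This
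minimum is attained by a path from $u$ to $v$.

An $X$-join decomposes into cycles and $|X|/2$ paths that pair up $X$. A
path from $u$ to $v$ has weight at least $\phi(uv)=d'(u,v)-14\theta$. This
proves $\phi(X)\ge\mu'(X)-7|X|\theta$.

Now take $t$ pairs $u_iv_i$, and let $X$ be the set of points that occur in
an odd number of them. We claim that
\begin{equation}
 \phi(X)\le\sum_{i=1}^t\phi(u_iv_i)+7t\theta.
 \label{eq:subadditive}
\end{equation}
Let $P_i$ be a path from $u_i$ to $v_i$ of weight $\phi(u_iv_i)$. These
paths may share many negative edges, so we do not add them modulo two.
Instead we grow a forest, which initially has all $u_i$ and $v_i$ as
isolated vertices. Suppose that the ends of some $P_i$ lie in different
trees. Among the vertices of $P_i$ that belong to the forest, two
consecutive ones then lie in different trees. Add the subpath between them.
This merges two trees, so the process ends after fewer than $2t$ steps.

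Cut the added subpaths at all ends of added subpaths. Each step creates one
piece and splits at most two earlier ones, so there are at most $6t$
pieces. An interior vertex of a piece has degree two in the forest and is
not in $X$. Every pair $u_iv_i$ lies in a single tree, so the forest
contains an $X$-join $Z$. It is an edge-disjoint union of pieces. Delete
each piece of $Z$ from the path $P_i$ that supplied it. At most $7t$
subpaths remain in total, each of weight at least $-\theta$. Thus
$\sum_iw(P_i)\ge w(Z)-7t\theta$, which proves \eqref{eq:subadditive}.

Applied to two pairs with a common point, \eqref{eq:subadditive} gives the
triangle inequality for $d'$. Also $d'(u,v)\ge13\theta\ge0$ for $u\ne v$.
Applied to a $d'$-minimum perfect matching of $X$, it gives
$\phi(X)\le\mu'(X)$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:rounding}.}
We process the balls from large to small and accept each with a probability
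inversely proportional to the chance that it is still available. This
attenuation is familiar from online rounding~\cite{Alaei14,AGM15}. For
balls of one radius, a rounding that is lossless in expectation appears
in~\cite{AMMM22}. The difficulty here is to meet the budgets in a single
outcome, since one decision can influence a long chain of smaller balls. We
shorten these chains by rounding distant scales independently.

\paragraph{Step 1: bands and layers.}
Put $\beta:=\eps/2$, and call $\lfloor\log_\beta(r_b/r^*)\rfloor$ the
\emph{scale} of $b$. Among the residue classes of scales modulo $1/\eps$,
delete the one that contributes least to $r\cdot x$. The balls in a maximal
run of undeleted scales form a \emph{band}. Number the nonempty bands
$1,2,\dots$ from large radii to small. If $a$ is in band $i$ and $b$ is in
band $j>i$, at least $j-i$ scales lie strictly between them, so
\begin{equation}
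 r_b\le\beta^{j-i}r_a.
 \label{eq:gap}
\end{equation}
Divide each band into \emph{classes} according to
$\lfloor\log_{1-\eps}(r_b/r^*)\rfloor$. Replace every ball $b$ by
$M:=4/\eps^3$ copies of weight $(1-\eps)x_b/M$, and treat the copies as
separate balls. A \emph{layer} consists of the copies with one given index
in one class. Order the layers of each band so that classes of larger radii
come first. There is a constant $L=L(\eps)$ such that every band has fewer
than $L$ layers.

Call the new weights $\bar x$, and discard balls of weight zero. For every
point, the balls containing it have total weight at most $1-\eps$, and
those in a single layer have weight at most $1/M$. Moreover,
\begin{equation}
 c^j\cdot\bar x\le(1-\eps)\,c^j\cdot x\quad(j=1,2),\qquad
 r\cdot\bar x\ge(1-\eps)^2\,r\cdot x.
 \label{eq:prepared}
\end{equation}

\paragraph{Step 2: deleting influential balls.}
Put $\Lambda:=2/\eps^2$, $t_b:=\Lambda\bar x_b$, and
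$K:=\sum_{i=0}^L\Lambda^i$. Draw an arc $a\to b$ if $a\ne b$ and
$v_b\in B(a)$. Then
\begin{equation}
 \sum_{a:\,a\to b}t_a\le\Lambda\qquad\text{for every }b.
 \label{eq:indegree}
\end{equation}
For $c\in\{c^1,c^2,r\}$, define
\[
 \Inf_c(e):=\sum_{i=0}^L\ \sum_{e=b_0\to b_1\to\dots\to b_i}
 t_{b_1}\cdots t_{b_i}\,c_{b_i},
\]
where the inner sum ranges over walks. Summing backwards from the last ball
of a walk, \eqref{eq:indegree} gives
\begin{equation}
 \sum_e\bar x_e\Inf_c(e)\le K\,c\cdot\bar x.
 \label{eq:total-influence}
\end{equation}
Put $\delta:=\eps^2/(12K^2\Lambda)$. Delete every ball $e$ with
$\Inf_c(e)>\delta\,c\cdot\bar x$ for one of the three functions $c$. By
\eqref{eq:total-influence}, the deleted weight is at most $Q:=3K/\delta$.
The process below uses only the remaining balls, but $c\cdot\bar x$ and
$\Inf_c$ keep their values from before this deletion.

\paragraph{Step 3: weights within a band.}
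For a ball $a$ in band $i$ and for $j>i$, put
\[
 B_j(a):=\{u:d(u,v_a)<(1-2\beta^{j-i})r_a\}.
\]
These sets increase with $j$ and lie in $B(a)$. The smallest, $B_{i+1}(a)$,
has radius $(1-\eps)r_a$ and is called the \emph{core} of $a$. If $b$ is in
band $j$ and $v_b\in B_j(a)$, then \eqref{eq:gap} and $2\beta\le1$ give
$B(b)\subseteq B_{j+1}(a)$. With both sums ranging over the balls $a$ in
bands before $j$, define
\[
 \sigma_j(u):=1-\sum_{a:\,u\in B_j(a)}\bar x_a,\qquad
 \sigma_j^+(u):=1-\sum_{a:\,u\in B_{j+1}(a)}\bar x_a.
\]
Then $\eps\le\sigma_j^+(u)\le\sigma_j(u)\le1$. The inclusion above shows
that $\sigma_j(v_b)\ge\sigma_j^+(u)$ whenever $b$ is in band $j$ and
$u\in B(b)$.

For $b$ in band $j$, put $z_b:=\bar x_b/\sigma_j(v_b)\le\bar x_b/\eps$. The
balls of band $j$ that contain $u$ have $\bar x$-weight at most
$\sigma_j^+(u)-\eps$. Those whose cores contain $u$ have $\bar x$-weight
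exactly $\sigma_j^+(u)-\sigma_{j+1}(u)$. Dividing by $\sigma_j^+(u)$, we
obtain the following bounds on sums over band $j$:
\begin{equation}
 \sum_{b:\,u\in B(b)}z_b\le1-\eps,\qquad
 \sum_{b:\,u\in B_{j+1}(b)}z_b\le1-\frac{\sigma_{j+1}(u)}{\sigma_j(u)}.
 \label{eq:band}
\end{equation}

\paragraph{Step 4: the random process.}
Each ball has three coins, and all coins are independent. The first makes
$b$ \emph{active} with probability $t_b\le\Lambda/M=\eps/2$. Call $b$
\emph{open} if $v_b$ lies in no other active ball of its layer and in no
chosen ball of an earlier layer of its band. The ball is \emph{chosen} if
it is active and open and its second coin succeeds.

We set the second coins layer by layer so that
\begin{equation}
 (1-\eps)z_b\le\Pr[b\text{ is chosen}]\le z_b.
 \label{eq:chosen}
\end{equation}
Suppose that this holds in the earlier layers, and let $p_b$ be the
probability that $b$ is open. That event does not depend on the coins of
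$b$. A union bound and \eqref{eq:band} give
$p_b\ge1-\eps/2-(1-\eps)=\eps/2$. Given an estimate
$\hat p_b\in[p_b,p_b/(1-\eps)]$, let the second coin succeed with
probability $z_b/(t_b\hat p_b)$. This is at most $1$, and
\eqref{eq:chosen} follows.

Call a ball $b$ of band $j$ \emph{clear} if $v_b$ is not in the core of any
chosen ball of an earlier band. Different bands make their choices
independently, and $\sigma_1=1$. By \eqref{eq:band} and \eqref{eq:chosen},
the probability $p'_b$ that $b$ is clear satisfies
\[
 p'_b\ge\prod_{i<j}\frac{\sigma_{i+1}(v_b)}{\sigma_i(v_b)}
 =\sigma_j(v_b)\ge\eps.
\]
Given $\hat p'_b\in[p'_b,p'_b/(1-\eps)]$, let the third coin succeed with
probability $\sigma_j(v_b)/\hat p'_b$. The output $\mathcal I$ consists of
the chosen, clear balls whose third coin succeeds. These three events are
independent, so
\begin{equation}
 (1-\eps)^2\bar x_b\le\Pr[b\in\mathcal I]\le\bar x_b.
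 \label{eq:marginals}
\end{equation}

We obtain each estimate by simulating the part of the process that is
already specified. All estimated probabilities are at least $\eps/2$. By
Chernoff's bound, polynomially many trials make all estimates valid with
probability at least $9/10$. From now on, fix valid estimates and run the
process with fresh coins.

Let $a,b\in\mathcal I$ be distinct, with $a$ in a layer no later than that
of $b$. If they share a band, then $d(v_a,v_b)\ge r_a\ge(1-\eps)r_b$,
because $b$ is open. Otherwise $r_a\ge r_b$ and
$d(v_a,v_b)\ge(1-\eps)r_a$, because $b$ is clear. This proves (i). In
particular, $\mathcal I$ contains at most one copy of each original ball.

\paragraph{Step 5: concentration.}
Fix $c\in\{c^1,c^2,r\}$ and put $Y:=c(\mathcal I)$. Let $Y_a$ be the value
obtained by forcing $a$ to be inactive. It does not depend on the coins of
$a$, so the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} gives
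\[
 \operatorname{Var}Y\le\sum_a\mathbb E\bigl[(Y-Y_a)^2\bigr].
\]

Suppose that deactivating $a$ changes whether $b$ is chosen. Then $a$ and
$b$ were active. Moreover, $b=a$, or $a\to b$, or the deactivation changes
whether some $b'\to b$ in an earlier layer of the same band is chosen. By
induction on the layers, there is a directed path of active balls from $a$
to $b$ with fewer than $L$ arcs. Being clear adds one more arc. Hence
$|Y-Y_a|\le c(\mathcal R_a)$, where $\mathcal R_a$ is the set of balls
reachable from $a$ by a path of active balls with at most $L$ arcs. If $a$
is inactive, $\mathcal R_a$ is empty.

For $b,b'\in\mathcal R_a$, consider the paths from $a$ to $b$ and $b'$ in a
breadth-first tree of the active balls. They agree up to some ball $e$ and
are disjoint afterwards. The three resulting segments have at most $L$ arcs
each and may be trivial. A fixed configuration of this form is entirely
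active with probability equal to the product of $t$ over its balls. By
\eqref{eq:indegree}, summing over $a$ and the segment from $a$ to $e$
contributes at most $Kt_e$. Each of the other two segments, weighted by the
$c$-value of its last ball, contributes at most $\Inf_c(e)$. By Step~2,
\[
 \operatorname{Var}Y\le K\sum_{e\text{ remaining}}t_e\Inf_c(e)^2
 \le\delta K^2\Lambda\,(c\cdot\bar x)^2
 =\frac{\eps^2}{12}(c\cdot\bar x)^2.
\]
Chebyshev's inequality now shows that, with probability at least $3/4$, we
have $|Y-\mathbb EY|\le\eps\,c\cdot\bar x$ for all three choices of $c$. In
that event, \eqref{eq:prepared} and \eqref{eq:marginals} give
\begin{align*}
 c^j(\mathcal I)&\le(1+\eps)\,c^j\cdot\bar x\le c^j\cdot x\qquad(j=1,2),\\
 r(\mathcal I)&\ge(1-\eps)^2(r\cdot\bar x-Qr^*)-\eps\,r\cdot\bar x
 \ge(1-5\eps)\,r\cdot x-Qr^*.
\end{align*}
These are (ii) and (iii). The total success probability is at least
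$\frac9{10}\cdot\frac34>\frac23$.\qed

\begin{thebibliography}{99}

\bibitem{AGM15}
Adamczyk, M., Grandoni, F., Mukherjee, J.: Improved approximation
algorithms for stochastic matching. In: ESA (2015)

\bibitem{AMMM22}
Addanki, R., McGregor, A., Meliou, A., Moumoulidou, Z.: Improved
approximation and scalability for fair max-min diversification. In: ICDT
(2022)

\bibitem{AAAT26}
Ahadi, A., Alimi, M., Alipour, S., Tayefeh, S.: Remote matching:
exact-cardinality approximation and tight UGC hardness. arXiv:2609.26671
(2026)

\bibitem{Alaei14}
Alaei, S.: Bayesian combinatorial auctions: expanding single buyer
mechanisms to many buyers. SIAM J. Comput. 43(2) (2014)

\bibitem{BGMS16}
Bhaskara, A., Ghadiri, M., Mirrokni, V., Svensson, O.: Linear relaxations
for finding diverse elements in metric spaces. In: NIPS, pp. 4098--4106
(2016)

\bibitem{BLM13}
Boucheron, S., Lugosi, G., Massart, P.: Concentration Inequalities. Oxford
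University Press (2013)

\bibitem{CPPU17}
Ceccarello, M., Pietracaprina, A., Pucci, G., Upfal, E.: MapReduce and
streaming algorithms for diversity maximization in metric spaces of bounded
doubling dimension. Proc. VLDB Endow. 10(5) (2017)

\bibitem{CH01}
Chandra, B., Halld\'orsson, M.M.: Approximation algorithms for dispersion
problems. J. Algorithms 38(2) (2001)

\bibitem{EJ73}
Edmonds, J., Johnson, E.L.: Matching, Euler tours and the Chinese postman.
Math. Program. 5 (1973)

\bibitem{Gonzalez85}
Gonzalez, T.F.: Clustering to minimize the maximum intercluster distance.
Theor. Comput. Sci. 38 (1985)

\bibitem{HIKT99}
Halld\'orsson, M.M., Iwano, K., Katoh, N., Tokuyama, T.: Finding subsets
maximizing minimum structures. SIAM J. Discrete Math. 12(3) (1999)

\bibitem{HRT97}
Hassin, R., Rubinstein, S., Tamir, A.: Approximation algorithms for maximum
dispersion. Oper. Res. Lett. 21(3) (1997)

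\bibitem{Lin21}
Lin, B.: Constant approximating $k$-clique is W[1]-hard. In: STOC (2021).
arXiv:2102.04769

\bibitem{MN23}
Mahabadi, S., Narayanan, S.: Improved diversity maximization algorithms for
matching and pseudoforest. In: APPROX (2023). arXiv:2307.04329

\bibitem{RRT94}
Ravi, S.S., Rosenkrantz, D.J., Tayi, G.K.: Heuristic and special case
algorithms for dispersion problems. Oper. Res. 42(2) (1994)

\bibitem{Schrijver03}
Schrijver, A.: Combinatorial Optimization: Polyhedra and Efficiency.
Springer (2003)

\bibitem{Zuckerman07}
Zuckerman, D.: Linear degree extractors and the inapproximability of max
clique and chromatic number. Theory Comput. 3 (2007)

\end{thebibliography}
\end{document}
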